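# A short proof for the Oberwolfach problem with a large cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Traetta proved that the Oberwolfach problem $OP(y,\ell_1,\dots,\ell_u)$ has an explicit solution once $y$ exceeds a bound that is exponential in the number of odd $\ell_i$. We give a short proof from first principles that $y\ge 9(\ell_1+\dots+\ell_u)$ suffices. It uses only greedy choices and the fact that a union of two matchings is bipartite.

## 1. Introduction

Let $K_n^*$ denote $K_n$ if $n$ is odd, and $K_n$ minus a perfect matching if $n$ is even. Let $y,\ell_1,\dots,\ell_u\ge3$ be integers, and put
$$b=\ell_1+\dots+\ell_u,\qquad n=y+b .$$
The Oberwolfach problem $OP(y,\ell_1,\dots,\ell_u)$ asks for a decomposition of $K_n^*$ into 2-factors, each consisting of cycles of lengths $y,\ell_1,\dots,\ell_u$.

### Previous results

Glock, Joos, Kim, Kühn and Osthus [6] solved the problem for all sufficiently large $n$. Keevash and Staden [9] did the same when each factor has its own prescribed cycle lengths. These proofs are probabilistic and state no explicit threshold. Constructive results are surveyed in [5].

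For one long cycle and arbitrary other cycles, the best explicit result I know is the following.

**Theorem A** (Traetta [11]). *Let $L_0$ and $L_1$ be the multisets of even and odd $\ell_i$, with $\max\varnothing=0$. Put $b_0=2|L_0|(\max L_0+3)$ and $b_1=7^{|L_1|-1}(2\max L_1+1)$. Then $OP(y,\ell_1,\dots,\ell_u)$ has an explicit solution whenever*
$$y\ge 3b+24b_0+28b_1+119 .$$

The only proof I know is that of [11], which has four stages.

1. It takes graceful labellings of a long path together with prescribed cycles, constructed in [4].
2. It applies the doubling construction of [3] to solve an auxiliary Oberwolfach problem, and verifies that the solution has an additional "matching property".
3. It halves the factors and, depending on $n$ modulo 4, redistributes some edges.
4. It applies the amalgamation–detachment theorem of Hilton and Johnson [8].

When all the $\ell_i$ are equal, Hilton and Johnson [8] had shown that $y\ge5b-1$ suffices. A linear bound for arbitrary $\ell_i$ is announced in [11] as work in preparation, without a constant or a proof. I am not aware that it has appeared.

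### What is new

**Theorem 1.** *$OP(y,\ell_1,\dots,\ell_u)$ has an explicit solution whenever $y\ge 9b$.*

As in [11], "explicit" means that the proof constructs the solution. Our construction is deterministic, needs no backtracking, and takes time polynomial in $n$.

**Theorem 1 implies Theorem A.** The number $b_0$ is at least twice the sum of $L_0$. Since $7^{k-1}\ge k$ for every integer $k\geq 0$, the number $b_1$ is at least twice the sum of $L_1$. So the hypothesis of Theorem A gives $y\ge51b+119>9b$.

For example, the threshold for $OP(y,3,4)$ drops from 672 to 63, and that for $OP(y,7,9)$ from 3891 to 144.

The proof of Theorem 1 is all in Section 2. It quotes no results and treats all orders together. The new observation is that no auxiliary factorization is needed. The short cycles only have to be *packed* into half of the vertices. Both the packing and the colouring of the remaining edges in that half can be done greedily, which replaces stages 1–3. One recolouring move on the other half of the vertices then replaces stage 4. Section 3 shows that the method also allows the factors to differ.

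### Credit for the ideas

Translating a labelling with distinct differences is the classical method of Rosa [10]. The plan of placing the short cycles in a complete subgraph and extending the colouring is due to Hilton and Johnson [8], following Hilton [7], and is also the plan of [11]. Steps 2–4 below give a direct proof of the case of their theorem that we need. Balancing colour degrees by exchanges at two vertices is a known technique. See Bryant and Maenhaut [2], who also use it to construct Hamilton decompositions, and Bryant [1].

## 2. The proof

### Packing the short cycles

**Lemma 2.** *If $H$ is a 2-regular graph on $b$ vertices and $m\ge5b$, then $K_m$ contains $m$ edge-disjoint copies of $H$.*

*Proof.* We label the vertices of $H$ one at a time with distinct elements of $\mathbb Z_m$. An edge whose ends are labelled $x$ and $x'$ produces the two differences $\pm(x-x')$. We keep all the differences produced distinct.

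Consider the next vertex. Let $N$ be the set of labels already given to its neighbours, and let $D=-D$ be the set of differences produced so far. Then $|N|\le2$ and $|D|\le2(b-2)$. Choose a label $x$ such that
$$x\text{ is unused},\qquad x\notin N+D,\qquad 2x\notin N+N .$$
Since $|N+N|\le3$ and an equation $2x=z$ has at most two solutions, these conditions exclude at most $(b-1)+4(b-2)+6<m$ values. The new differences are $\pm(x-a)$ for $a\in N$. They lie outside $D$ by the second condition, and are distinct from each other by the third.

Now regard $H$ as a graph on its labels. Its translates $H+i$, for $i\in\mathbb Z_m$, are edge-disjoint. Indeed, if $vw$ is an edge of both $H+i$ and $H+j$, then $(v-i,w-i)$ and $(v-j,w-j)$ are adjacent pairs in $H$ with the same difference, so $i=j$. ∎

### The recolouring move

Take any colouring of the edges of $K_n$, and write $d_c(v)$ for the number of edges of colour $c$ at $v$. Fix distinct vertices $\alpha,\beta$, and let
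$$S=\{v\alpha,\ v\beta : v\ne\alpha,\beta\}.$$
A *switch at $v$* makes the edges $v\alpha$ and $v\beta$ trade their ends $\alpha$ and $\beta$, each edge carrying its colour with it. The result is again a colouring of $K_n$. Switches do not change the colours outside $S$, the degrees $d_c(v)$ for $v\neq\alpha,\beta$, or the sums $d_c(\alpha)+d_c(\beta)$.

**Lemma 3.** *Given any disjoint pairs of edges of $S$, we can perform switches so that each pair has one edge at $\alpha$ and one at $\beta$.*

*Proof.* The given pairs form a matching on the set $S$, and the pairs $\{v\alpha,v\beta\}$ form another. Every cycle in the union of two matchings alternates between them, so the union is bipartite. Let $S_\alpha,S_\beta$ be a bipartition, and switch at every $v$ with $v\alpha\in S_\beta$. Then all edges of $S_\alpha$ end at $\alpha$, and all edges of $S_\beta$ end at $\beta$. ∎

### Adding the long cycles

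From now on, $n\ge3$, $m=\lfloor n/2\rfloor$ and $t=\lfloor (n-1)/2\rfloor$. Thus $t$ is the number of 2-factors required, and $t\le m\le t+1$.

**Proposition 4.** *Let $H_1,\dots,H_t$ be edge-disjoint 2-regular subgraphs of $K_m$, possibly empty. Then $K_n^*$ has a decomposition into 2-factors $F_1,\dots,F_t$ such that each $F_c$ consists of $H_c$ and exactly one more cycle.*

*Proof.* Let $A$ be the vertex set of $K_m\subset K_n$, and let $B$ be the set of the other vertices. We use colours $c=1,\dots,t$, each with target degree $s_c=2$. If $n$ is even, we also use a colour $0$ with $s_0=1$, for the perfect matching. In both cases $\sum_c s_c=n-1$.

**Step 1: colour the edges inside $A$.** Give $H_c$ colour $c$, and colour the other edges inside $A$ one at a time. Such an edge meets only $2(m-2)<2t$ other edges inside $A$. Hence some colour in $\{1,\dots,t\}$ appears on at most one of them, and we give the edge that colour.

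All colour degrees stay at most 2. No new monochromatic cycle arises, because one end of the edge has no other edge of its colour. At the end of this step:

> $(*)$ For $1\le c\le t$, the cycles of colour $c$ inside $A$ are exactly those of $H_c$.

The colours inside $A$ never change again.

**Step 2: colour the remaining edges.** For each $v\in A$, colour the edges from $v$ to $B$ so that $d_c(v)=s_c$ for every $c$. This is possible because no target is exceeded so far, and the targets sum to the degree $n-1$ of $v$.

Every coloured edge meets $A$, so colour $c$ now has at most $s_cm\le s_cn/2$ edges. The numbers $s_cn/2$ are integers with sum $\binom n2$. We can therefore colour the edges inside $B$ so that each colour $c$ has exactly $s_cn/2$ edges, that is, average degree $s_c$.

**Step 3: make every colour regular.** Suppose colour $c$ is not $s_c$-regular. Then there are vertices $\alpha,\beta$ with $d_c(\alpha)>s_c>d_c(\beta)$, and both lie in $B$. Within each colour, pair up the edges of $S$, leaving at most one unpaired, and apply Lemma 3.

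Afterwards $|d_i(\alpha)-d_i(\beta)|\le1$ for every colour $i$, and $d_i(\alpha)+d_i(\beta)$ is unchanged. So $d_i(\alpha)^2+d_i(\beta)^2$ does not increase for any $i$, and it strictly decreases for $i=c$. All other degrees, and all average degrees, are unchanged.

Thus the positive integer $\sum_{i,v}d_i(v)^2$, which is less than $n^3$, decreases. After fewer than $n^3$ repetitions, colours $1,\dots,t$ are 2-factors and colour $0$, if present, is a perfect matching.

**Step 4: merge the cycles that meet $B$.** Let $\alpha,\beta\in B$ be distinct. For each colour $c\ge1$, take the one or two cycles of that colour that meet $\{\alpha,\beta\}$. Deleting $\alpha$ and $\beta$ from them leaves one path if $\alpha\beta$ has colour $c$, and two paths otherwise. (A path may be a single vertex.) Each path is attached to $\{\alpha,\beta\}$ by two edges of colour $c$, and we pair these two edges. The set $S$ contains either two edges of colour $0$ or none. If there are two, we pair them as well.

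Apply Lemma 3 to all these pairs at once. Colour $0$, if present, is still a perfect matching. In colour $c\geq1$, each path is now attached to $\alpha$ at one end and to $\beta$ at the other. So the paths, with their attaching edges and with $\alpha\beta$ if it has colour $c$, form a single cycle. Its vertex set is the union of those of the old cycles through $\alpha$ and $\beta$. All other cycles are unchanged.

Fix $\alpha\in B$ and do this for each $\beta\in B\setminus\{\alpha\}$ in turn. In each colour $c\ge1$, the cycle through $\alpha$ never loses a vertex, so at the end it contains all of $B$. The other cycles of colour $c$ are then those inside $A$. By $(*)$, these are exactly the cycles of $H_c$. ∎

### Proof of Theorem 1

Let $H$ be the disjoint union of cycles of lengths $\ell_1,\dots,\ell_u$. Since $n=y+b\ge10b$, we have $m\ge5b$. By Lemma 2, $K_m$ contains $t$ edge-disjoint copies of $H$. By Proposition 4, $K_n^*$ decomposes into 2-factors, each consisting of a copy of $H$ and one more cycle. That cycle has length $n-b=y$.

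The construction consists of greedy choices and fewer than $n^3+n$ applications of Lemma 3. Taking the first available option at every choice makes it a deterministic polynomial-time procedure. ∎

## 3. Factors of different types

This section is not needed for Theorem 1. Proposition 4 does not require the $H_c$ to be isomorphic, so another greedy packing gives an explicit result on the generalised Oberwolfach problem.

**Theorem 5.** *Let $G_1,\dots,G_t$ be 2-regular graphs on $n$ vertices, where $t=\lfloor(n-1)/2\rfloor$. If each has a cycle of length at least $35n/36$, then $K_n^*$ decomposes into factors $F_1,\dots,F_t$ with $F_c\cong G_c$.*

*Proof.* Let $H_c$ be $G_c$ with its long cycle removed. It has at most $h=\lfloor n/36\rfloor$ vertices, and $m\ge18h$. By Proposition 4, it suffices to embed the $H_c$ edge-disjointly in $K_m$. We may assume $h\ge1$.

Embed the graphs in turn, one vertex at a time, using each vertex of $K_m$ in at most $2h$ of the graphs. The image of the next vertex must avoid three sets:

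- the vertices already used $2h$ times, of which there are at most $th/(2h)\le m/2$;
- the vertices already used by the current graph, of which there are fewer than $h$;
- the vertices joined by a used edge to the image of an already embedded neighbour. There are at most two such images, each on at most $4h$ used edges, so this set has at most $8h$ vertices.

Fewer than $m/2+9h\le m$ vertices are excluded, so a choice is always available. ∎

## References

1. D. Bryant, On almost-regular edge colourings of hypergraphs, *Electron. J. Combin.* 23(4) (2016), P4.7.
2. D. Bryant and B. Maenhaut, Almost regular edge colorings and regular decompositions of complete graphs, *J. Combin. Des.* 16 (2008), 499–506.
3. M. Buratti and T. Traetta, 2-starters, graceful labelings, and a doubling construction for the Oberwolfach problem, *J. Combin. Des.* 20 (2012), 483–503.
4. A. C. Burgess, P. Danziger and T. Traetta, On the Oberwolfach problem for single-flip 2-factors via graceful labelings, *J. Combin. Theory Ser. A* 189 (2022), 105611.
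5. A. C. Burgess, P. Danziger and T. Traetta, A survey on constructive methods for the Oberwolfach problem and its variants, arXiv:2308.04307.
6. S. Glock, F. Joos, J. Kim, D. Kühn and D. Osthus, Resolution of the Oberwolfach problem, *J. Eur. Math. Soc.* 23 (2021), 2511–2547.
7. A. J. W. Hilton, Hamiltonian decompositions of complete graphs, *J. Combin. Theory Ser. B* 36 (1984), 125–134.
8. A. J. W. Hilton and M. Johnson, Some results on the Oberwolfach problem, *J. London Math. Soc.* (2) 64 (2001), 513–522.
9. P. Keevash and K. Staden, The generalised Oberwolfach problem, *J. Combin. Theory Ser. B* 152 (2022), 281–318.
10. A. Rosa, On certain valuations of the vertices of a graph, in *Theory of Graphs (Rome, 1966)*, Gordon and Breach, 1967, 349–355.
11. T. Traetta, A constructive solution to the Oberwolfach problem with a large cycle, *Discrete Math.* 347 (2024), 113947; arXiv:2306.12713.
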